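\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Eone}{\mathbb{E}_1}
\newcommand{\sse}{\subseteq}
\newcommand{\rstr}[2]{#1 \upharpoonright #2}

\newcommand{\thistheoremname}{}
\newtheorem*{genericthm*}{\thistheoremname}
\newenvironment{namedthm*}[1]
{\renewcommand{\thistheoremname}{#1}\begin{genericthm*}}
{\end{genericthm*}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\subjclass[2020]{Primary 03E15}

\title{Finite Index Extensions of Hypersmooth Equivalence Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

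\begin{abstract}
We prove that a Borel equivalence relation with a hypersmooth subrelation of finite index is hypersmooth, settling a question recorded by Schneider. We start with a short argument that uses the $\sigma$-compactness of the classes of $\Eone$. We then replace compactness by a decomposition of analytic sets, and obtain the same conclusion at every level of the transfinite hypersmooth hierarchy.
\end{abstract}

\maketitle

\section{Introduction}

A Borel equivalence relation $E$ on a standard Borel space $X$ is \emph{smooth} if there is a Borel map $f:X\to 2^\N$ such that
\[\forall x,x'\in X\quad xEx'\iff f(x)=f(x'),\]
and it is \emph{hypersmooth} if it is the union of an increasing sequence of smooth Borel equivalence relations. The basic example is $\Eone$, the relation of eventual equality on $(2^\N)^\N$, and every hypersmooth relation is Borel reducible to it. Among the relations with countable classes, the hypersmooth ones are exactly the hyperfinite ones, by Dougherty-Jackson-Kechris \cite{DJK}. The hypersmooth relations were classified up to Borel bireducibility by Kechris-Louveau \cite{KL}.

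Deciding whether a given relation is hypersmooth is another matter, and it has recently been studied for actions of commutative monoids. Schneider \cite{Sch} showed that the shift of $\N^2$ on $2^{\N^2}$ generates a hypersmooth relation, while Bursics, Imolay-Kocsis, Lyons and Vidny\'anszky \cite{BILV} and, independently, Wang \cite{Wang} found pairs of commuting Borel maps that do not.

Here we are concerned with a closure property. Given Borel equivalence relations $F\sse E$ on the same space, we say that $F$ has \emph{finite index} in $E$ if every $E$-class contains only finitely many $F$-classes; no common bound is assumed. Jackson-Kechris-Louveau \cite[Proposition 1.3]{JKL} proved that hyperfiniteness passes from $F$ to $E$ in this situation, a fact that is used in many proofs of hyperfiniteness. Schneider \cite{Sch} points out that the corresponding statement for hypersmoothness is not known, and verifies it in the instances that he needs. We prove it in general.

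\begin{theorem}\label{t:hypersmooth}
Let $F\sse E$ be Borel equivalence relations such that $F$ has finite index in $E$. If $F$ is hypersmooth, then so is $E$.
\end{theorem}

When the classes are countable, the Luzin-Novikov theorem provides Borel functions that pick a point from each $F$-class inside $[x]_E$, and the argument of \cite{JKL} starts from these. For uncountable classes such functions need not exist, even if the index is two and both relations are smooth (Remark \ref{r:noselector}). We get around this by choosing the representatives in a larger space, allowing some of them to be spurious.

The same question can be asked for the following hierarchy, considered in \cite{BILV}.

\begin{definition}
A Borel equivalence relation is \emph{$0$-hypersmooth} if it is smooth. For $0<\alpha<\omega_1$, it is \emph{$\alpha$-hypersmooth} if it is the union of an increasing sequence $(F_m)_{m\in\N}$, where each $F_m$ is $\alpha_m$-hypersmooth for some $\alpha_m<\alpha$.
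\end{definition}

Our short proof of Theorem \ref{t:hypersmooth} relies on the classes of $\Eone$ being $\sigma$-compact, so it is specific to $\alpha=1$. A second argument works at every level.

\begin{theorem}\label{t:main}
Let $\alpha<\omega_1$, and let $F\sse E$ be Borel equivalence relations such that $F$ has finite index in $E$. Then $E$ is $\alpha$-hypersmooth if and only if $F$ is.
\end{theorem}

The bulk of the work goes into the next statement. Informally, to pull back an $\alpha$-hypersmooth relation it suffices to know analytically which class each point is sent to; there is no need to find a point of that class.

\begin{theorem}\label{t:descent}
Let $\alpha<\omega_1$, let $F$ be an $\alpha$-hypersmooth equivalence relation on $Z$, and let $R\sse X\times Z$ be an analytic set such that every section $R_x$ is contained in a single $F$-class. Then there is an $\alpha$-hypersmooth equivalence relation $F^*$ on $X$ such that
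\[\forall (x,z),(x',z')\in R\quad xF^*x'\iff zFz'.\]
\end{theorem}

It also follows that $\alpha$-hypersmoothness is inherited by the target of a surjective Borel reduction, and that it can be verified on the members of any countable Borel cover, whether or not they are invariant (Corollary \ref{c:closure}).

The tools we use are classical: separation, reflection, and the Gandy-Harrington topology, the last in the manner of Harrington-Kechris-Louveau \cite{HKL} and \cite{KL}. The passage to finite sets of classes is the idea of \cite{JKL}. Lemma \ref{l:pierce} is close in spirit to the results of Caicedo-Clemens-Conley-Miller \cite{CCCM} on definable puncture sets. For other extensions of the Luzin-Novikov theorem to quotient spaces, see de Rancourt-Miller \cite{dRM}.

\subsection*{Roadmap} Section \ref{s:prel} lists the closure properties of the hierarchy and the classical theorems that we use. Theorem \ref{t:hypersmooth} is proved in Section \ref{s:eone}. In Section \ref{s:general} we decompose analytic sets, prove Theorem \ref{t:descent}, and derive Theorem \ref{t:main} from it. Two questions are posed in Section \ref{s:problems}. Sections \ref{s:eone} and \ref{s:general} can be read independently of each other.

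\section{Preliminaries}\label{s:prel}

Throughout, $X$ and $Z$ are standard Borel spaces, and $[A]_E$ is the $E$-saturation of the set $A$. We say that $F$ has \emph{index at most $n$}, respectively \emph{countable index}, in $E$ if every $E$-class contains at most $n$, respectively countably many, $F$-classes.

\subsection{The hypersmooth hierarchy}

Constant sequences show that a $\beta$-hypersmooth relation is $\alpha$-hypersmooth for every $\alpha\ge\beta$. For an equivalence relation $F$ on $X$ and $n\ge1$, define $F^{(n)}$ on $X^n$ by
\[(x_i)_{i<n}\,F^{(n)}\,(y_i)_{i<n}\iff\{[x_i]_F:i<n\}=\{[y_i]_F:i<n\}.\]

\begin{lemma}\label{l:basic}
Let $\alpha<\omega_1$, and let $F$ be a Borel equivalence relation on $X$.
\begin{enumerate}
\item If $F$ is $\alpha$-hypersmooth, then so is its pullback by any Borel map, and in particular its restriction to any Borel set.
\item If $F$ is $\alpha$-hypersmooth, then so is $F^{(n)}$.
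\item If $F$ is $\alpha$-hypersmooth, then it is the union of countably many smooth Borel subequivalence relations.
\item If $X$ is partitioned into $F$-invariant Borel sets $(X_k)_{k\in\N}$, and each $\rstr{F}{X_k}$ is $\alpha$-hypersmooth, then so is $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each part is shown by induction on $\alpha$, and (1) and (3) are immediate.

For (2), if $f$ witnesses that $F$ is smooth, then $(x_i)_{i<n}\mapsto\{f(x_i):i<n\}$ is a Borel map to the standard Borel space of finite subsets of $2^\N$, and it witnesses that $F^{(n)}$ is smooth. If $F$ is the increasing union of the $F_m$, then $F^{(n)}$ is the increasing union of the $F_m^{(n)}$.

For (4), the case $\alpha=0$ is clear. If $\alpha>0$, write $\rstr{F}{X_k}$ as an increasing union of relations $F^k_m$ of levels $\alpha^k_m<\alpha$. Let $F_m$ be $F^k_m$ on $X_k$ for $k\le m$, and equality on the remaining pieces. By the inductive hypothesis $F_m$ has level $\max_{k\le m}\alpha^k_m<\alpha$, and these relations increase to $F$.
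\end{proof}

\subsection{Separation, reflection and uniformization}

The first three parts of the next theorem are, in order, Novikov's separation theorem, the invariant form of Luzin's separation theorem, and a special case of the first reflection theorem. The last part is the Arsenin-Kunugui theorem. See \cite[28.5, 14.14, 35.10, 18.18]{K}.

\begin{theorem}\label{t:classical}
Let $A\sse X$ be analytic.
\begin{enumerate}
\item If $A$ is covered by coanalytic sets $(C_k)_{k\in\N}$, then it is covered by Borel sets $B_k\sse C_k$.
\item If $E$ is a Borel equivalence relation on $X$ and $[A]_E$ is contained in a coanalytic set $C$, then there is an $E$-invariant Borel set $I$ with $A\sse I\sse C$.
\item If $P\sse X^k$ is Borel and $A^k\sse P$, then there is a Borel set $B\supseteq A$ with $B^k\sse P$.
\item If $Y$ is Polish and $S\sse X\times Y$ is a Borel set with $\sigma$-compact sections, then the projection of $S$ to $X$ is Borel and $S$ has a Borel uniformization.
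\end{enumerate}
\end{theorem}

We refer to (3) as \emph{reflection}. The two separation theorems allow us to assume that the index is bounded.

\begin{lemma}\label{l:bounded}
Suppose that $F\sse E$ are Borel equivalence relations on $X$, and $F$ has finite index in $E$. Then $X$ can be partitioned into $E$-invariant Borel sets $(X_n)_{n\ge1}$ such that $\rstr{F}{X_n}$ has index at most $n$ in $\rstr{E}{X_n}$.
\end{lemma}

\begin{proof}
Let $C_n$ be the set of those $x$ for which $[x]_E$ does not contain $n+1$ pairwise $F$-inequivalent points. These sets are coanalytic and $E$-invariant, and they cover $X$. By Theorem \ref{t:classical}(1), $X$ is covered by Borel sets $B_n\sse C_n$. By Theorem \ref{t:classical}(2), there are invariant Borel sets $I_n$ with $B_n\sse I_n\sse C_n$. Put $X_n=I_n\setminus\bigcup_{k<n}I_k$.
\end{proof}

\subsection{Effective facts}\label{s:effective}

The following are needed only in Lemma \ref{l:pierce}; see \cite{HKL} and \cite[Chapter 4]{Mos}. Let $q$ be a real parameter.

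\begin{itemize}
\item The \emph{Gandy-Harrington topology} relative to $q$, generated by the $\Sigma^1_1(q)$ sets, refines the usual topology and is strong Choquet. In particular, every open subset of its square is a Baire space.
\item The set of $\Delta^1_1(q)$ elements of $2^\N$ is $\Pi^1_1(q)$, and the element of a $\Sigma^1_1(q)$ singleton is $\Delta^1_1(q)$.
\item There are coanalytic sets $D_i\sse 2^\N\times2^\N$, $i\in\N$, whose vertical sections have at most one point, such that $w\in\Delta^1_1(q,x)$ if and only if $(x,w)\in D_i$ for some $i$ (\cite[4D.2]{Mos}).
\end{itemize}

\section{The case of $\Eone$}\label{s:eone}

In this section we prove Theorem \ref{t:hypersmooth}. Put $Y=(2^\N)^\N$. If $F$ is the increasing union of smooth relations, witnessed by the maps $f_m$, then $x\mapsto(f_m(x))_{m\in\N}$ is a Borel reduction of $F$ to $\Eone$. Under this map each $E$-class corresponds to finitely many $\Eone$-classes, but the correspondence is only analytic. The next lemma makes it Borel, at the price of adding some classes that may miss the range of the reduction.

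\begin{lemma}\label{l:enlarge}
Let $F\sse E$ be Borel equivalence relations on $X$ such that $F$ has index at most $n$ in $E$, and let $\phi:X\to Y$ be a Borel reduction of $F$ to $\Eone$. Then there is a Borel set $S\sse X\times Y$ such that
\begin{enumerate}
\item every $S_x$ is the union of at least one and at most $n$ classes of $\Eone$,
\item $S_x=S_{x'}$ if $xEx'$, and $S_x\cap S_{x'}=\emptyset$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a set $A\sse X\times Y$ \emph{thin} if it has the following two properties.
\begin{itemize}
\item[(a)] If $(x_0,y_0),\dots,(x_n,y_n)\in A$ and all the $x_i$ are $E$-related, then $y_i\,\Eone\,y_j$ for some $i\neq j$.
\item[(b)] If $(x,y),(x',y')\in A$ and $y\,\Eone\,y'$, then $xEx'$.
\end{itemize}
The graph of $\phi$ is thin: (a) holds by the bound on the index, and (b) holds because $F\sse E$. Thinness is a condition of the form $A^{n+1}\sse P$ with $P$ Borel. Hence it is preserved by increasing unions, and by reflection every thin analytic set is contained in a thin Borel set. Moreover, (a) and (b) refer only to the $E\times\Eone$-classes of the points involved, so the $E\times\Eone$-saturation of a thin set is thin.

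Let $S_0$ be the graph of $\phi$, and let $S_{k+1}$ be a thin Borel set containing the saturation of $S_k$. Then $S=\bigcup_kS_k$ is Borel, thin and $E\times\Eone$-invariant, and $\phi(x)\in S_x$ for every $x$. Now (1) follows from (a), applied with all the $x_i$ equal, and (2) follows from invariance and (b).
\end{proof}

We can now select representatives in $Y$ instead of $X$.

\begin{namedthm*}{Theorem \ref{t:hypersmooth}}
Let $F\sse E$ be Borel equivalence relations such that $F$ has finite index in $E$. If $F$ is hypersmooth, then so is $E$.
\end{namedthm*}

\begin{proof}
By Lemma \ref{l:bounded} and Lemma \ref{l:basic}(1) and (4), we may assume that the index is at most $n$. Let $S$ be given by Lemma \ref{l:enlarge}. Every $\Eone$-class is $\sigma$-compact, so by Theorem \ref{t:classical}(4) there is a Borel map $y_0:X\to Y$ with $y_0(x)\in S_x$ for all $x$.

Suppose that $y_0,\dots,y_{k-1}$ are defined, where $0<k<n$. The set
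\[S^k=\{(x,y)\in S:\ \forall i<k\ \neg\, y\,\Eone\,y_i(x)\}\]
is Borel, and its sections are finite unions of $\Eone$-classes. By Theorem \ref{t:classical}(4) again, there is a Borel map $y_k$ with $y_k(x)\in S^k_x$ if this section is nonempty, and $y_k(x)=y_0(x)$ otherwise.

By (1) of Lemma \ref{l:enlarge}, we have $S_x=\bigcup_{i<n}[y_i(x)]_{\Eone}$. By (2), the map $x\mapsto(y_i(x))_{i<n}$ is therefore a Borel reduction of $E$ to $\Eone^{(n)}$, which is hypersmooth by Lemma \ref{l:basic}(2).
\end{proof}

\begin{remark}\label{r:noselector}
The representatives cannot in general be chosen in $X$. Let $P\sse\N^\N\times\N^\N$ be a closed set with nonempty sections and no Borel uniformization. On the disjoint union of $\N^\N$ and $P$, let the $F$-classes be the singletons of $\N^\N$ and the sets $\{x\}\times P_x$, and let $E$ join $x$ to $\{x\}\times P_x$. Both relations are smooth and the index is two, but a Borel map sending each point into the other $F$-class of its $E$-class would uniformize $P$.
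\end{remark}

\section{Higher levels of the hierarchy}\label{s:general}

We turn to Theorems \ref{t:descent} and \ref{t:main}.

\subsection{Decomposing analytic sets}

Suppose that $F$ is the increasing union of the $F_m$, and that $R_x$ is contained in an $F$-class. Then $R_x$ may meet uncountably many $F_m$-classes for every $m$. The following lemma splits $R$ into countably many pieces where this does not happen.

\begin{lemma}\label{l:pierce}
Let $(H_\ell)_{\ell\in\N}$ be smooth Borel equivalence relations on $Z$, and let $R\sse X\times Z$ be an analytic set with $R_x\times R_x\sse\bigcup_\ell H_\ell$ for every $x$. Then there are analytic sets $R^i$ and indices $\ell_i$, $i\in\N$, such that $R=\bigcup_iR^i$ and every section $R^i_x$ is contained in a single $H_{\ell_i}$-class.
\end{lemma}

\begin{proof}
We may assume that $X$ is a Borel subset of $2^\N$. Let $f_\ell:Z\to2^\N$ witness that $H_\ell$ is smooth, and put
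\[T=\{(x,(f_\ell(z))_{\ell\in\N}):(x,z)\in R\}\sse 2^\N\times(2^\N)^\N.\]
This set is analytic, so it is $\Sigma^1_1(q)$ for some $q$. By assumption, any two elements of a section $T_x$ agree in some coordinate.

\begin{claim}
If $(x,w)\in T$, then $w_\ell\in\Delta^1_1(q,x)$ for some $\ell$.
\end{claim}

\begin{proof}
Fix $x$, and suppose that the $\Sigma^1_1(q,x)$ set
\[W=\{w\in T_x:\ \forall\ell\ w_\ell\notin\Delta^1_1(q,x)\}\]
is nonempty. Give $W$ the Gandy-Harrington topology relative to $(q,x)$. The Baire space $W\times W$ is covered by the closed sets $\{(w,w'):w_\ell=w'_\ell\}$, $\ell\in\N$, so one of them has nonempty interior. Thus there are $\ell$ and nonempty $\Sigma^1_1(q,x)$ sets $U,V\sse W$ with $w_\ell=w'_\ell$ for all $w\in U$ and $w'\in V$. Then $\{w_\ell:w\in U\}$ is a $\Sigma^1_1(q,x)$ singleton, and its element is $\Delta^1_1(q,x)$. This contradicts $U\sse W$.
\end{proof}

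Let the sets $D_i$ be as in Subsection \ref{s:effective}. By the claim, $R$ is covered by the coanalytic sets
\[C_{i,\ell}=\{(x,z)\in X\times Z:(x,f_\ell(z))\in D_i\}.\]
By Theorem \ref{t:classical}(1), it is covered by Borel sets $B_{i,\ell}\sse C_{i,\ell}$. The sections of $D_i$ have at most one point, so $f_\ell$ is constant on each section of $B_{i,\ell}$. Hence any enumeration of the sets $R\cap B_{i,\ell}$ is as required.
\end{proof}

\subsection{Pulling back along analytic sets}

The projections of the pieces $R^i$ are only analytic, so we cannot tell in a Borel way which piece to use at a given point. We therefore work with all of them at once, and choose among them only at the end.

\begin{namedthm*}{Theorem \ref{t:descent}}
Let $\alpha<\omega_1$, let $F$ be an $\alpha$-hypersmooth equivalence relation on $Z$, and let $R\sse X\times Z$ be an analytic set such that every section $R_x$ is contained in a single $F$-class. Then there is an $\alpha$-hypersmooth equivalence relation $F^*$ on $X$ such that
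\[\forall (x,z),(x',z')\in R\quad xF^*x'\iff zFz'.\]
\end{namedthm*}

\begin{proof}
We use induction on $\alpha$. Suppose first that $F$ is smooth, as witnessed by $f:Z\to2^\N$. For every $k$, the two analytic sets
\[A_{k,j}=\{x:\ \exists z\in R_x\ f(z)(k)=j\},\quad j\in\{0,1\},\]
are disjoint, because $f$ is constant on each $R_x$. Separating them by Borel sets, we get a Borel map $g:X\to2^\N$ with $g(x)=f(z)$ for all $(x,z)\in R$. Let $xF^*x'\iff g(x)=g(x')$.

Now let $\alpha>0$, and write $F$ as the increasing union of $\alpha_m$-hypersmooth relations $F_m$ with $\alpha_m<\alpha$. By Lemma \ref{l:basic}(3), $F$ is the union of countably many smooth relations, each of which is contained in some $F_m$. So Lemma \ref{l:pierce} gives analytic sets $R^i$ and numbers $m_i$ such that $R=\bigcup_iR^i$ and every $R^i_x$ is contained in a single $F_{m_i}$-class. Put
\[U=X\times\N,\qquad U_m=X\times\{i:m_i\le m\},\qquad Q=\{((x,i),z):(x,z)\in R^i\},\]
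and let $A\sse U$ be the projection of $Q$. The sets $U_m$ are Borel and increase to $U$, and $A$ is analytic.

\begin{claim}\label{c:lift}
There is an $\alpha$-hypersmooth equivalence relation $G$ on $U$ such that $uGu'\iff zFz'$ for all $(u,z),(u',z')\in Q$.
\end{claim}

\begin{proof}
For $u\in U_m$, the section $Q_u$ is contained in a single $F_m$-class. By the inductive hypothesis, there is an $\alpha_m$-hypersmooth equivalence relation $G_m$ on $U_m$ such that
\begin{equation}\label{e:level}
uG_mu'\iff zF_mz'\quad\text{whenever } u,u'\in U_m \text{ and } (u,z),(u',z')\in Q.
\end{equation}
These relations need not be increasing. However, by \eqref{e:level} and $F_m\sse F_{m+1}$, the set $A^2$ is contained in the Borel set
\[P=\{(u,u')\in U^2:\ \forall m\ \big((u,u')\in G_m\implies(u,u')\in G_{m+1}\big)\}.\]
By reflection, there is a Borel set $B\supseteq A$ with $B^2\sse P$. Let $G'_m$ be the equivalence relation on $U$ that agrees with $G_m$ on $B\cap U_m$, and whose other classes are singletons. It is $\alpha_m$-hypersmooth by Lemma \ref{l:basic}(1) and (4), and $G'_m\sse G'_{m+1}$ by the choice of $B$. Hence $G=\bigcup_mG'_m$ is $\alpha$-hypersmooth.

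Let $(u,z),(u',z')\in Q$. Then $u,u'\in B\cap U_m$ for all large $m$, and for these $m$ we have $uG'_mu'\iff zF_mz'$ by \eqref{e:level}. As both sequences are increasing, $uGu'\iff zFz'$.
\end{proof}

Since each $R_x$ is contained in a single $F$-class, Claim \ref{c:lift} shows that any two points of $A$ with the same first coordinate are $G$-related. By reflection, some Borel set $C\supseteq A$ has the same property. Define a Borel map $s:X\to U$ by $s(x)=(x,i)$, where $i$ is least with $(x,i)\in C$, and $i=0$ if there is no such number. Let $F^*$ be the pullback of $G$ by $s$. It is $\alpha$-hypersmooth by Lemma \ref{l:basic}(1).

Finally, let $(x,z)\in R^i$ and $(x',z')\in R^{i'}$. Then $(x,i)$ and $(x',i')$ belong to $A$, so $s(x)\,G\,(x,i)$ and $s(x')\,G\,(x',i')$. Thus
\[xF^*x'\iff(x,i)\,G\,(x',i')\iff zFz',\]
which completes the proof of Theorem \ref{t:descent}.
\end{proof}

We apply the theorem in the following form.

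\begin{lemma}\label{l:envelope}
Let $E$ be a Borel equivalence relation on $X$, let $F$ be an $\alpha$-hypersmooth equivalence relation on $Z$, and let $R\sse X\times Z$ be an analytic set such that $xEx'\iff zFz'$ for all $(x,z),(x',z')\in R$. Then the projection of $R$ to $X$ is contained in an $E$-invariant Borel set $I$ such that $\rstr{E}{I}$ is $\alpha$-hypersmooth.
\end{lemma}

\begin{proof}
Replacing $R$ by $\{(x',z):\ \exists x\ (xEx'\wedge(x,z)\in R)\}$, which satisfies the same hypothesis, we may assume that the projection $A$ of $R$ is $E$-invariant. Taking $x=x'$ shows that every $R_x$ is contained in a single $F$-class. So Theorem \ref{t:descent} gives an $\alpha$-hypersmooth relation $F^*$ on $X$ that agrees with $E$ on $A$. By reflection, $F^*$ and $E$ agree on some Borel set $B\supseteq A$. By Theorem \ref{t:classical}(2), there is an $E$-invariant Borel set $I$ with $A\sse I\sse B$, and $\rstr{E}{I}=\rstr{F^*}{I}$.
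\end{proof}

\begin{corollary}\label{c:closure}
Let $E$ be a Borel equivalence relation on $X$. Each of the following implies that $E$ is $\alpha$-hypersmooth.
\begin{enumerate}
\item Some $\alpha$-hypersmooth relation has a Borel reduction to $E$ whose range meets every $E$-class.
\item $X$ is covered by countably many Borel sets, on each of which $E$ is $\alpha$-hypersmooth.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), let $\pi$ be the reduction, and apply Lemma \ref{l:envelope} to the set of pairs $(\pi(z),z)$. The invariant set $I$ that it provides must be $X$. For (2), applying the lemma to the diagonal of each member of the cover shows that the members may be taken to be $E$-invariant. We can then make them disjoint and use Lemma \ref{l:basic}(4).
\end{proof}

\subsection{Finite index}

The passage from $E$ to $F$ is the easy direction of Theorem \ref{t:main}, and it needs only countable index. We include the standard argument.

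\begin{proposition}\label{p:down}
Let $F\sse E$ be Borel equivalence relations such that $F$ has countable index in $E$. If $E$ is $\alpha$-hypersmooth, then so is $F$.
\end{proposition}

\begin{proof}
Suppose that $E$ is smooth, as witnessed by $f$, but $F$ is not. By the Harrington-Kechris-Louveau dichotomy \cite{HKL}, there is a Borel reduction $\pi$ to $F$ of the relation $\mathbb{E}_0$ of eventual equality on $2^\N$. The Borel map $f\circ\pi$ is $\mathbb{E}_0$-invariant, so it is constant on a comeager set. This set is mapped into a single $E$-class, so it meets only countably many $\mathbb{E}_0$-classes, which is absurd.

If $E$ is the increasing union of relations $E_m$ of lower levels, then $F\cap E_m$ has countable index in $E_m$, and $F$ is the increasing union of the $F\cap E_m$. So the general case follows by induction on $\alpha$.
\end{proof}

For the other direction, the remaining difficulty is that the number of $F$-classes in $[x]_E$ need not be a Borel function of $x$. But it is an analytic condition that this number is as large as possible, so we can remove the points in decreasing order of their index.

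\begin{namedthm*}{Theorem \ref{t:main}}
Let $\alpha<\omega_1$, and let $F\sse E$ be Borel equivalence relations such that $F$ has finite index in $E$. Then $E$ is $\alpha$-hypersmooth if and only if $F$ is.
\end{namedthm*}

\begin{proof}
By Proposition \ref{p:down}, it is enough to assume that $F$ is $\alpha$-hypersmooth and show that $E$ is. By Lemma \ref{l:bounded} and Lemma \ref{l:basic}(1) and (4), we may also assume that the index is at most $n$. We use induction on $n$. If $n=1$, then $E=F$.

Let $n>1$, and consider the Borel set
\[R=\{(x,(z_i)_{i<n})\in X\times X^n:\ \forall i<n\ z_iEx\ \text{ and }\ \forall i<j<n\ \neg\,z_iFz_j\}.\]
If $(x,\bar z)\in R$, then by the bound on the index $\bar z$ contains a point of every $F$-class in $[x]_E$. Hence
\[xEx'\iff\bar z\,F^{(n)}\,\bar z'\quad\text{for all }(x,\bar z),(x',\bar z')\in R.\]
The relation $F^{(n)}$ is $\alpha$-hypersmooth by Lemma \ref{l:basic}(2). So Lemma \ref{l:envelope} gives an $E$-invariant Borel set $I$ that contains the projection of $R$, and on which $E$ is $\alpha$-hypersmooth.

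Every $E$-class consisting of $n$ classes of $F$ lies in $I$. Thus on $X\setminus I$ the index is at most $n-1$, and $E$ is $\alpha$-hypersmooth there by the inductive hypothesis. We conclude by Lemma \ref{l:basic}(4).
\end{proof}

\begin{remark}
Finite index cannot be weakened to countable index, even for relations generated by finitely many commuting Borel maps $f_1,\dots,f_d$. Put $g=f_1\circ\dots\circ f_d$, and let $xFy$ if $g^m(x)=g^m(y)$ for some $m$. Then $F$ is hypersmooth. It has countable index in the relation $E$ generated by the $f_i$: indeed, $xEy$ means that $f^a(x)=f^b(y)$ for some multi-indices $a,b\in\N^d$, and for fixed $x$, $a$ and $b$ all the solutions $y$ are $F$-related. On the other hand, by \cite[Theorem 1.1]{BILV} the maps can be chosen so that $E$ is not $(d-1)$-hypersmooth.
\end{remark}

\section{Open problems}\label{s:problems}

By Theorem \ref{t:hypersmooth}, an increasing union of finite index extensions of a hypersmooth relation is $2$-hypersmooth. Our methods do not decide whether the second level is needed.

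\begin{problem}
Let $(F_n)_{n\in\N}$ be an increasing sequence of Borel equivalence relations such that $F_0$ is hypersmooth and has finite index in every $F_n$. Is $\bigcup_nF_n$ hypersmooth?
\end{problem}

For relations with countable classes, this is a special case of the increasing union problem of \cite{DJK}.

The only property of $\Eone$ used in Section \ref{s:eone} to construct the reduction to $\Eone^{(n)}$ is that it is a Borel equivalence relation with $\sigma$-compact classes. It is natural to ask whether any such assumption is necessary.

\begin{problem}
Let $F\sse E$ be Borel equivalence relations such that $F$ has index at most $n$ in $E$. Is $E$ Borel reducible to $F^{(n)}$?
\end{problem}

\end{document}
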